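\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\arabic{section}.\Alph{subsection}}

\newcommand{\R}{\mathbf{R}}
\newcommand{\gp}[2]{(#1 \mid #2)}
\newcommand{\lo}{\underline{\lambda}}
\newcommand{\hi}{\overline{\lambda}}
\newcommand{\bx}{\overline{\boxtimes}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Sublinearly Lipschitz geometry from the four-point inequality]{Sublinearly Lipschitz geometry of hyperbolic spaces from the four-point inequality}
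\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sublinearly biLipschitz equivalences distort distances as quasiisometries do, except that the additive error may grow sublinearly with the distance to a base-point. Pallier proved that, between hyperbolic spaces, they induce sublinearly quasiM\"obius homeomorphisms of the boundaries. We give a short proof of this theorem directly from Gromov's four-point inequality, with the same multiplicative constants and the same class of error terms. The proof also covers embeddings and spaces that are not proper. As an application we recover Pallier's classification of the rank one symmetric spaces.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Definitions and statements}
Cornulier introduced sublinearly biLipschitz equivalences in his work on asymptotic cones of Lie groups \cite{CornulierCones, CornulierSBE}. To define them, write $|x-x'|$ for the distance between two points of a pointed metric space, $|x|$ for the distance from $x$ to the base-point $o$, and $\vee$, $\wedge$ for maximum and minimum. A function $u : \R_{\ge 0} \to \R_{\ge 1}$ is \emph{admissible} if it is nondecreasing, $u(2r)/u(r)$ is bounded, and $u(r)/r \to 0$ as $r \to +\infty$.

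\begin{definition}
\label{def:sbe}
Let $u$ be admissible and let $\lo, \hi > 0$. A map $f : X \to Y$ is a \emph{$(\lo,\hi,O(u))$-sublinearly biLipschitz embedding} if there is $A \ge 1$ such that for all $x,x' \in X$,
\begin{equation}
\label{eq:sbe}
\lo |x-x'| - Au(|x| \vee |x'|) \le |f(x) - f(x')| \le \hi |x-x'| + Au(|x| \vee |x'|).
\end{equation}
It is a \emph{sublinearly biLipschitz equivalence} (SBE) if moreover $d(y,f(X)) = O(u(|y|))$ for $y \in Y$. Two maps $f,g$ are \emph{$O(u)$-close} if $|f(x)-g(x)| = O(u(|x|))$.
\end{definition}

Cornulier showed that an SBE between proper geodesic hyperbolic spaces induces a biH\"older homeomorphism of the boundaries \cite[Theorem 1.7]{CornulierSBE}. Pallier then showed that this homeomorphism also controls cross-ratios \cite[Theorems 1 and 4.2]{Pallier}. Our purpose is to give a short proof of Pallier's theorem, in the following form. Here $[\xi_i]$ is the cross-ratio of four boundary points, $\bx\{\xi_i\}$ is the largest of their six Gromov products, and $\log^+ = 0 \vee \log$; see \ref{subsec:boundary}.

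\begin{theoremintro}
\label{thm:main}
Let $f : X \to Y$ be a $(\lo,\hi,O(u))$-sublinearly biLipschitz embedding between geodesic hyperbolic spaces. Then $f$ induces a topological embedding $\varphi : \partial_\infty X \to \partial_\infty Y$, which depends only on the $O(u)$-closeness class of $f$, and which is onto if $f$ is an SBE. There is a constant $C$ such that for all distinct $\xi_1, \ldots, \xi_4 \in \partial_\infty X$,
\begin{equation}
\label{eq:main}
\lo \log^+ [\xi_i] - Cu\bigl(\bx\{\xi_i\}\bigr) \le \log^+ [\varphi(\xi_i)] \le \hi \log^+ [\xi_i] + Cu\bigl(\bx\{\xi_i\}\bigr).
\end{equation}
\end{theoremintro}

In particular, the boundary map of an SBE is a $(\lo,\hi,O(u))$-sublinearly quasiM\"obius homeomorphism in the sense of \cite[Definition 4.1]{Pallier}. The statement in \cite{Pallier} assumes that the spaces are proper, that $f$ is an SBE, and that the $\xi_i$ are close to one another. None of these assumptions is needed for \eqref{eq:main}.

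Pallier's main application answers a question of Dru\c{t}u. It follows quickly from the same estimates, and we include it in the last section.

\begin{theoremintro}[{\cite[Theorem 2]{Pallier}}]
\label{thm:symmetric}
Two rank one symmetric spaces of noncompact type that are related by an SBE are homothetic.
\end{theoremintro}

\subsection{Method and earlier work}
The proof in \cite{Pallier}, which later work relies on \cite{PallierHeintze}, interprets $\log^+[\xi_i]$ as the distance between two geodesic lines. It uses a quantitative Morse lemma and Cornulier's theorem to track the images of rays, then of lines, then of pairs of lines. It must finally bound the radii beyond which these trackings hold. We have not found another proof in the literature.

We replace these steps by one inequality, valid for all $p,x,y \in X$:
\[ \gp{f(x)}{f(y)}_{f(p)} \le C \bigl[ \gp{x}{y}_p + u(|p|) \bigr]. \]
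The error does not depend on how far $x$ and $y$ are from the base-point, so no truncation is required. To prove the inequality, we iterate the four-point inequality along the image of a geodesic issued from $p$. Each step loses $\delta$. With steps of length $2\delta/\lo$, the total loss is only half of the expansion of $f$, and the other half absorbs the growth of $u$. Neither the Morse lemma nor Cornulier's theorem is used.

Several ingredients are borrowed. The iterated inequality (Lemma \ref{lem:chain}) is a crude relative of the one behind Gromov's approximation by trees \cite{Gromov}, \cite[Chapter 2]{GhysHarpe}. Cornulier proves his theorem by a chain argument along images of geodesics, with Gromov products taken at the fixed base-point. Playing a chain estimate against the lower quasiisometry bound is also the idea of the proof of the Morse lemma in \cite[III.H.1.6--1.7]{BridsonHaefliger}; see \cite{GouezelShchur} for sharp constants. For quasiisometries, the passage from stability of geodesics to Gromov products and cross-differences is classical \cite[Proposition 5.5]{BonkSchramm}, \cite[Theorem 3.21]{Vaisala}, \cite[Chapter 4]{BuyaloSchroeder}, and we follow that pattern. Section \ref{sec:symmetric} is a version of Pansu's length--volume argument \cite{Pansu}, with balls of equal radii as in \cite[Section 5]{Pallier}.

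\tableofcontents

\section{Background}

\subsection{Admissible functions}
Sublinearity enters the key estimate through the following remark.

\begin{lemma}
\label{lem:u}
Let $u$ be admissible. For every $\varepsilon > 0$ there is $C_\varepsilon$ such that
\[ u(r+s) \le \varepsilon s + C_\varepsilon u(r) \qquad \text{for all } r,s \ge 0. \]
\end{lemma}

\begin{proof}
We have $u(r+s) \le u(2r) + u(2s)$. The ratio $u(2r)/u(r)$ is bounded, the difference $u(2s) - \varepsilon s$ is bounded above, and $u(r) \ge 1$.
\end{proof}

We shall use without comment that additive constants can be absorbed in multiples of $u$, and that $u(ar+b)/u(r)$ is bounded for fixed $a,b \ge 0$.

\subsection{Gromov products}
Set $\gp{x}{y}_p = \frac12 ( |p-x| + |p-y| - |x-y| )$. The triangle inequality gives $\gp{x}{y}_p \ge 0$ and
\begin{equation}
\label{eq:trivial}
|p-x| - |x-y| \le \gp{x}{y}_p \le |p-x|, \qquad \gp{x}{y}_p \le \gp{x}{y}_m + |p-m|.
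\end{equation}
Expanding the definition gives a formula for the change of base-point:
\begin{equation}
\label{eq:change}
\gp{x}{y}_p = |p-m| + \gp{x}{y}_m - \gp{p}{x}_m - \gp{p}{y}_m.
\end{equation}
A metric space is \emph{$\delta$-hyperbolic} if it satisfies the four-point inequality
\begin{equation}
\label{eq:hyp}
\gp{x}{z}_p \ge \gp{x}{y}_p \wedge \gp{y}{z}_p - \delta \qquad \text{for all } p,x,y,z.
\end{equation}
We always take $\delta > 0$. The \emph{cross-difference} of four points is
\begin{equation}
\label{eq:crossdiff}
\langle x_i \rangle = \gp{x_1}{x_4}_p + \gp{x_2}{x_3}_p - \gp{x_1}{x_3}_p - \gp{x_2}{x_4}_p.
\end{equation}
It does not depend on $p$, because the distances to $p$ cancel. We write $a^+ = a \vee 0$ and $\bx\{x_i\} = \max_{i \neq j} \gp{x_i}{x_j}_o$.

\subsection{The boundary and its cross-ratios}
\label{subsec:boundary}
We recall the standard construction \cite[Section 2.2]{BuyaloSchroeder}. A sequence $(x_n)$ in a $\delta$-hyperbolic space $X$ is \emph{Cauchy--Gromov} if $\gp{x_n}{x_m}_o \to \infty$ as $n,m \to \infty$. Two such sequences are equivalent if $\gp{x_n}{x'_n}_o \to \infty$, and $\partial_\infty X$ is the set of classes. For $X$ proper and geodesic, this is the usual boundary of geodesic rays.

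For $\xi, \xi' \in \partial_\infty X$, let $\gp{\xi}{\xi'}_o$ be the infimum of $\liminf \gp{x_n}{x'_n}_o$ over all representatives. It is finite when $\xi \neq \xi'$, and any representatives satisfy
\begin{equation}
\label{eq:limit}
\gp{\xi}{\xi'}_o \le \liminf \gp{x_n}{x'_n}_o \le \limsup \gp{x_n}{x'_n}_o \le \gp{\xi}{\xi'}_o + 2\delta.
\end{equation}
The quantities $\langle \xi_i \rangle$ (with $p=o$) and $\bx\{\xi_i\}$ are defined as above for distinct boundary points.

For $\mu > 1$ close enough to $1$ there is a \emph{visual distance} on $\partial_\infty X$, that is, a distance $\varrho$ within a bounded factor of $\mu^{-\gp{\cdot}{\cdot}_o}$. The cross-ratio is
\[ [\xi_i] = \frac{\varrho(\xi_1,\xi_3)\,\varrho(\xi_2,\xi_4)}{\varrho(\xi_1,\xi_4)\,\varrho(\xi_2,\xi_3)}. \]
As in \cite{Pallier}, logarithms of cross-ratios are taken in base $\mu$. Thus
\begin{equation}
\label{eq:log}
\log [\xi_i] = \langle \xi_i \rangle + O(1), \qquad \max_{i \neq j} \bigl( -\log_\mu \varrho(\xi_i,\xi_j) \bigr) = \bx\{\xi_i\} + O(1).
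\end{equation}

\section{Three lemmas of hyperbolic metric geometry}

In this section all points lie in a pointed geodesic $\delta$-hyperbolic space.

\subsection{Chains}

\begin{lemma}
\label{lem:chain}
Given points $q$ and $y_0, \ldots, y_n$, with $n \ge 1$, there is $i < n$ such that
\[ |q-y_i| \le \gp{y_0}{y_n}_q + (i+1)\delta + |y_i - y_{i+1}|. \]
\end{lemma}

\begin{proof}
By \eqref{eq:hyp}, $\gp{y_0}{y_n}_q \ge \gp{y_0}{y_1}_q \wedge \gp{y_1}{y_n}_q - \delta$. Induction on $n$ gives
\[ \gp{y_0}{y_n}_q \ge \min_{i<n} \bigl[ \gp{y_i}{y_{i+1}}_q - (i+1)\delta \bigr], \]
and $\gp{y_i}{y_{i+1}}_q \ge |q-y_i| - |y_i-y_{i+1}|$ by \eqref{eq:trivial}.
\end{proof}

\subsection{Centers}
Call $m$ a \emph{$K$-center} of $(x_1,x_2,x_3)$ if $\gp{x_i}{x_j}_m \le K$ for all $i \neq j$.

\begin{lemma}
\label{lem:center}
\leavevmode
\begin{enumerate}
\item \label{item:dist} If $m$ is a $K$-center of $(p,x,y)$, then $\gp{x}{y}_p$ and $|p-m|$ differ by at most $2K$.
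\item \label{item:exist} Every triple $(p,x,y)$ has a $\delta$-center $m$ with $|p-m| = \gp{x}{y}_p$.
\item \label{item:height} If $m$ is a $\delta$-center of $(x_1,x_2,x_3)$, then $|m| \le \max_{i \neq j} \gp{x_i}{x_j}_o + 4\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{item:dist} is immediate from \eqref{eq:change}.

\eqref{item:exist} Let $m$ be the point of a geodesic $[p,x]$ at distance $t = \gp{x}{y}_p$ from $p$. Then $\gp{p}{x}_m = 0$, so $\gp{x}{y}_m = \gp{p}{y}_m$ by \eqref{eq:change}. Since $\gp{m}{x}_p = t$, \eqref{eq:hyp} gives $\gp{m}{y}_p \ge t - \delta$. Hence $\gp{p}{y}_m = t - \gp{m}{y}_p \le \delta$.

\eqref{item:height} By \eqref{eq:hyp}, $\gp{o}{x_i}_m \wedge \gp{o}{x_j}_m \le 2\delta$ whenever $i \neq j$. So at least two of the three numbers $\gp{o}{x_i}_m$ are at most $2\delta$. For these two indices, \eqref{eq:change} with $p = o$ gives $|m| \le \gp{x_i}{x_j}_o + 4\delta$.
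\end{proof}

\subsection{Cross-differences seen from a center}

\begin{lemma}
\label{lem:cross}
If $p$ is a $K$-center of $(x_1,x_2,x_3)$, then for every $x_4$ the numbers $\langle x_i \rangle^+$ and $\gp{x_1}{x_4}_p$ differ by at most $2K+\delta$.
\end{lemma}

\begin{proof}
Put $a = \gp{x_1}{x_4}_p$ and $b = \gp{x_2}{x_4}_p$. By \eqref{eq:crossdiff}, $\langle x_i \rangle^+$ is within $K$ of $(a-b)^+ = a - (a \wedge b)$. By \eqref{eq:hyp}, $0 \le a \wedge b \le \gp{x_1}{x_2}_p + \delta \le K + \delta$.
\end{proof}

\section{Sublinear stability}

From now on $X$ and $Y$ are geodesic and $\delta$-hyperbolic, and $f : X \to Y$ satisfies \eqref{eq:sbe}. Replacing $u$ by $Au$, we assume $A = 1$. Moving a base-point changes Gromov products by a bounded amount, so we may take $f(o)$ as the base-point of $Y$; we denote it by $o$ as well. We often write $fx$ for $f(x)$. The letter $C$ stands for a constant that may change from line to line. In this section it depends only on $\delta$, $\lo$, $\hi$ and $u$.

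\subsection{The key inequality}

\begin{proposition}
\label{prop:key}
For all $p,x,y \in X$,
\[ \gp{fx}{fy}_{fp} \le C \bigl[ \gp{x}{y}_p + u(|p|) \bigr]. \]
\end{proposition}

The idea is as follows. By Lemma \ref{lem:chain}, the images of $[p,x]$ and $[p,y]$ both approach a center $q$ of $(fp,fx,fy)$. The points at which they do so have nearby images. As the two geodesics diverge and $f$ is expanding, these points must be near $p$, and so $q$ is near $fp$.

\begin{proof}
By Lemma \ref{lem:center}\eqref{item:exist}, $(fp,fx,fy)$ has a $\delta$-center $q$ with $|fp-q| = \gp{fx}{fy}_{fp}$. Set $L = 2\delta/\lo$. Subdivide a geodesic $[p,x]$ by points $p = x_0, \ldots, x_n = x$, with $|p-x_i| = iL$ for $i<n$ and $|x_{n-1} - x_n| \le L$. Since $\gp{fp}{fx}_q \le \delta$, Lemma \ref{lem:chain} and \eqref{eq:sbe} provide $i<n$ such that
\[ |q - fx_i| \le (i+2)\delta + \hi L + u\bigl(|p| + (i+1)L\bigr). \]
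Put $z = x_i$ and $s = |p-z| = iL$, so that $i\delta = \lo s/2$. The same construction on a geodesic $[p,y]$ gives a point $z'$ at some distance $s'$ from $p$. With $S = s+s'$ we obtain
\begin{equation}
\label{eq:near}
|q - fz| + |q - fz'| \le \tfrac12 \lo S + Cu(|p|+S).
\end{equation}
On the other hand, $|z-z'| \ge |x-y| - |x-z| - |y-z'| = S - 2\gp{x}{y}_p$, so by \eqref{eq:sbe},
\begin{equation}
\label{eq:far}
|fz - fz'| \ge \lo S - 2\lo \gp{x}{y}_p - u(|p|+S).
\end{equation}
Comparing \eqref{eq:near} and \eqref{eq:far} gives $S \le 4\gp{x}{y}_p + Cu(|p|+S)$. By Lemma \ref{lem:u}, the last term is at most $S/2$ plus a constant multiple of $u(|p|)$. Therefore
\[ S \le 8 \gp{x}{y}_p + Cu(|p|). \]
Finally, by \eqref{eq:sbe}, \eqref{eq:near} and Lemma \ref{lem:u} again,
\[ |fp - q| \le |fp - fz| + |fz - q| \le CS + Cu(|p|+S) \le C\bigl[ S + u(|p|) \bigr]. \qedhere \]
\end{proof}

Since $u \ge 1$, the proposition has the following consequence:
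\begin{equation}
\label{eq:centers}
\text{if $m$ is a $\delta$-center of a triple, then $fm$ is a $Cu(|m|)$-center of its image.}
\end{equation}

\subsection{Gromov products at an arbitrary point}
The exact constants $\lo$ and $\hi$ now come from a single application of \eqref{eq:sbe}.

\begin{proposition}
\label{prop:product}
Let $p,x,y \in X$ and $t = \gp{x}{y}_p$. Then
\[ \lo t - Cu(|p|+t) \le \gp{fx}{fy}_{fp} \le \hi t + Cu(|p|+t). \]
\end{proposition}

\begin{proof}
Let $m$ be a $\delta$-center of $(p,x,y)$ with $|p-m| = t$, so that $|m| \le |p|+t$. By \eqref{eq:centers} and Lemma \ref{lem:center}\eqref{item:dist}, $\gp{fx}{fy}_{fp}$ is within $Cu(|p|+t)$ of $|fp-fm|$. Apply \eqref{eq:sbe} to $p$ and $m$.
\end{proof}

\section{Passing to the boundary}

\subsection{Four points in the space}

\begin{proposition}
\label{prop:four}
Let $x_1, \ldots, x_4 \in X$ and $R = \bx\{x_i\}$. Then
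\[ \lo \langle x_i \rangle^+ - Cu(R) \le \langle fx_i \rangle^+ \le \hi \langle x_i \rangle^+ + Cu(R). \]
\end{proposition}

\begin{proof}
Let $p$ be a $\delta$-center of $(x_1,x_2,x_3)$ and let $t = \gp{x_1}{x_4}_p$. We have $|p| \le R+4\delta$ by Lemma \ref{lem:center}\eqref{item:height}, and $t \le R + |p|$ by \eqref{eq:trivial}. Hence $u(|p|+t) \le Cu(R)$, and by \eqref{eq:centers} the point $fp$ is a $Cu(R)$-center of $(fx_1,fx_2,fx_3)$. Lemma \ref{lem:cross}, applied in $X$ and in $Y$, gives
\[ \bigl| \langle x_i \rangle^+ - t \bigr| \le 3\delta, \qquad \bigl| \langle fx_i \rangle^+ - \gp{fx_1}{fx_4}_{fp} \bigr| \le Cu(R). \]
Proposition \ref{prop:product} for $(p,x_1,x_4)$ concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Constants may now also depend on the visual distances.

\emph{The boundary map.} Proposition \ref{prop:product} with $p=o$, together with $u(t) = o(t)$, gives
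\begin{equation}
\label{eq:holder}
\tfrac12 \lo \gp{x}{y}_o - C \le \gp{fx}{fy}_o \le 2\hi \gp{x}{y}_o + C.
\end{equation}
So a sequence is Cauchy--Gromov if and only if its image is, and two such sequences are equivalent if and only if their images are. Thus $f$ induces an injection $\varphi : \partial_\infty X \to \partial_\infty Y$. By \eqref{eq:limit}, the estimate \eqref{eq:holder} persists on the boundary, so $\varphi$ is a biH\"older homeomorphism onto its image.

Let $g$ be $O(u)$-close to $f$, and let $(x_n)$ be Cauchy--Gromov. Then $|x_n| \to \infty$, and $\gp{fx_n}{gx_n}_o \ge \lo |x_n| - O(u(|x_n|)) \to \infty$ by \eqref{eq:trivial}. Hence $g$ induces the same map.

Suppose that $f$ is an SBE, and let $(y_n)$ represent $\eta \in \partial_\infty Y$. Choose $x_n \in X$ with $|fx_n - y_n| = O(u(|y_n|))$. Then $\gp{fx_n}{y_n}_o \to \infty$ by \eqref{eq:trivial}, so by \eqref{eq:hyp} the sequence $(fx_n)$ is Cauchy--Gromov and represents $\eta$. Therefore $(x_n)$ is Cauchy--Gromov, and $\varphi$ sends its class to $\eta$.

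\emph{Cross-ratios.} Let $\xi_1, \ldots, \xi_4$ be distinct, and choose a sequence representing each of them. Let $x_i$ be the $n$th term of the $i$th sequence. By \eqref{eq:limit}, if $n$ is large enough then for all $i \neq j$,
\[ \bigl| \gp{x_i}{x_j}_o - \gp{\xi_i}{\xi_j}_o \bigr| \le 3\delta, \qquad \bigl| \gp{fx_i}{fx_j}_o - \gp{\varphi(\xi_i)}{\varphi(\xi_j)}_o \bigr| \le 3\delta. \]
By \eqref{eq:log}, the numbers $\langle x_i \rangle$, $\langle fx_i \rangle$ and $\bx\{x_i\}$ are then within $C$ of $\log[\xi_i]$, $\log[\varphi(\xi_i)]$ and $\bx\{\xi_i\}$ respectively. So \eqref{eq:main} follows from Proposition \ref{prop:four}. \qed

\begin{remark}
In \cite[Definition 4.1]{Pallier} the error term is evaluated at the largest of the numbers $-\log_\mu \varrho(\xi_i,\xi_j)$, for quadruples of small diameter. By \eqref{eq:log}, this only changes the constant $C$ in \eqref{eq:main}.
\end{remark}

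\section{Rank one symmetric spaces}
\label{sec:symmetric}

This section proves Theorem \ref{thm:symmetric}. It plays no part in the proof of Theorem \ref{thm:main}.

\subsection{Setting}
Let $X$ be the hyperbolic space of dimension $n \ge 2$ over the real division algebra of dimension $k \in \{1,2,4,8\}$, with $n=2$ if $k=8$. Scale it so that its maximal sectional curvature is $-1$, and put $Q = nk+k-2$. We use the following classical facts \cite{Bourdon, Pansu}; see also \cite{DavidKinneberg}.
\begin{enumerate}
\item[(a)] The function $\varrho = e^{-\gp{\cdot}{\cdot}_o}$ is a distance on $\partial_\infty X$, which is a sphere of dimension $nk-1$. There is a finite measure giving mass comparable to $r^Q$ to every ball of radius $r \le 1$.
\item[(b)] The complement of a point in $\partial_\infty X$ is identified with a Carnot group $N$, in such a way that $\varrho$ is biLipschitz to the Carnot--Carath\'eodory distance on compact sets. The Haar measure $\nu$ of $N$ is bi-invariant, and Carnot--Carath\'eodory balls of radius $r$ have measure proportional to $r^Q$.
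\end{enumerate}

\subsection{Images of balls}

\begin{lemma}
\label{lem:balls}
Let $x,y \in X$, let $p$ lie on a geodesic $[o,x]$, and put $t = |p|$. Then
\[ -C \bigl[ (t - \gp{x}{y}_o)^+ + u(t) \bigr] \le \gp{fx}{fy}_o - |fp| \le C \bigl[ (\gp{x}{y}_o - t)^+ + u(t) \bigr]. \]
\end{lemma}

\begin{proof}
Since $\gp{o}{x}_p = 0$, \eqref{eq:change} gives $\gp{x}{y}_p - \gp{o}{y}_p = \gp{x}{y}_o - t$, and \eqref{eq:hyp} gives $\gp{x}{y}_p \wedge \gp{o}{y}_p \le \delta$. Hence
\[ \gp{x}{y}_p \le (\gp{x}{y}_o - t)^+ + \delta, \qquad \gp{o}{y}_p \le (t - \gp{x}{y}_o)^+ + \delta. \]
In $Y$, \eqref{eq:change} reads $\gp{fx}{fy}_o - |fp| = \gp{fx}{fy}_{fp} - \gp{fo}{fx}_{fp} - \gp{fo}{fy}_{fp}$. Apply Proposition \ref{prop:key} to the three terms.
\end{proof}

\subsection{Proof of Theorem \ref{thm:symmetric}}
Let $f : X \to Y$ be an SBE between two spaces normalized as above, with parameters $(n,k,Q)$ and $(n',k',Q')$. Since $\varphi$ is a homeomorphism, $nk = n'k'$. It remains to prove $Q=Q'$, for then $k=k'$ and $n=n'$. There is also an SBE from $Y$ to $X$ \cite[Section 2]{CornulierSBE}, so it suffices to show $Q \le Q'$.

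\emph{Volume.} Let $j$ be a positive integer and write $r = 1/j = e^{-t}$. The constants below do not depend on $j$. Let $\xi_1, \ldots, \xi_M$ be a maximal $r$-separated subset of $\partial_\infty X$; by (a), $M \le Cr^{-Q}$. Let $p_i$ be the point at distance $t$ from $o$ on the ray to $\xi_i$, and put $w_i = e^{-|fp_i|}$. In Lemma \ref{lem:balls}, let $x$ tend to $\xi_i$ along this ray, and let $y$ tend to any other boundary point. As $\varphi$ is onto, we get the following inclusions of open balls:
\begin{equation}
\label{eq:round}
B\bigl(\varphi(\xi_i), e^{-Cu(t)} w_i\bigr) \subset \varphi\bigl(B(\xi_i, r/2)\bigr), \qquad
\varphi\bigl(B(\xi_i, 2r)\bigr) \subset B\bigl(\varphi(\xi_i), e^{Cu(t)} w_i\bigr).
\end{equation}
The balls $B(\xi_i,r/2)$ are disjoint, so (a) for $Y$ gives $\sum_i w_i^{Q'} \le e^{Cu(t)}$. By H\"older's inequality,
\begin{equation}
\label{eq:volume}
\sum_i w_i \le e^{Cu(t)} r^{-Q + Q/Q'}.
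\end{equation}

\emph{Length.} Let $U \subset U'$ be the closed Carnot--Carath\'eodory balls of radii $1$ and $2$ about the identity of $N$. Let $h_s = \exp(sV)$, where $V \neq 0$ is a fixed horizontal vector. By (b), we may take $V$ so short that $Uh_s \subset U'$ and $\varrho(g,gh_s) \le s$ for all $g \in U'$ and $s \in [0,1]$. Cut each path $s \mapsto gh_s$ into $j$ equal pieces. The triangle inequality and the right invariance of $\nu$ give
\[ 0 < c := \int_U \varrho\bigl(\varphi(g), \varphi(gh_1)\bigr)\, d\nu(g) \le \frac1r \int_{U'} \varrho\bigl(\varphi(g), \varphi(gh_r)\bigr)\, d\nu(g). \]
The sets $U' \cap B(\xi_i,r)$ cover $U'$, and each has measure at most $Cr^Q$ by (b). On the $i$th set, the last integrand is at most $2e^{Cu(t)} w_i$ by \eqref{eq:round}. Together with \eqref{eq:volume}, this yields
\[ c \le e^{Cu(t)} r^{Q-1} \sum_i w_i \le \exp\bigl( Cu(t) - (Q/Q'-1)\,t \bigr). \]
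Let $j \to \infty$. Since $c$ is fixed and $u(t) = o(t)$, we conclude that $Q \le Q'$. \qed

\end{document}
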